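# Fixation of homogamy in a two-locus population: limit laws, symmetry breaking, and the critical and subcritical regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron, Costa, Laroche, Leman and Smadi studied the invasion of a single homogamous mutant in a population of size of order $K$. They found the limiting fixation probability and the leading order of the fixation time, assuming that the resident phenotypes are unbalanced and that the mutant is not critical. We remove both assumptions and sharpen the conclusions. For a supercritical mutant we find the limit law of the centred fixation time. For balanced residents the leading constant changes, and the mechanism that selects the winning phenotype has a phase transition. A critical mutant fixes with probability asymptotic to a constant times $K^{-1/3}$, or $K^{-1/2}$ in the balanced case. A subcritical mutant fixes with probability $\exp(-(I+o(1))\sqrt K)$, with $I$ explicit.

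## 1. Introduction

### 1.1 The model

We use the model of [1]. Individuals have genotype $AP$, $Ap$, $aP$ or $ap$. Their numbers are $N_{AP},\dots,N_{ap}$, with totals $N_P$, $N_p$ and $n=N_P+N_p$.

Each individual dies at rate $d+cn/K$. Each ordered pair of (not necessarily distinct) individuals produces an offspring at rate

- $b/n$ if the first parent carries $p$;
- $b(1+\beta_1)/n$ if it carries $P$ and the parents agree at the $A/a$ locus;
- $b(1-\beta_2)/n$ if it carries $P$ and they disagree.

At each locus independently, the offspring copies a uniformly chosen parent. We take $b=1$; for general $b$, replace $d,c$ by $d/b,c/b$ and divide times by $b$. We assume $0\le d<1$, $c>0$, $\beta_1>0$ and $0\le\beta_2\le1$.

Our coordinates are
$$z=\frac nK,\quad y=\frac{N_P}n,\quad q=1-y,\quad u=\frac{N_{AP}-N_{aP}}n,\quad m=\frac{N_{Ap}-N_{ap}}{N_p},\quad s=u+qm .$$
Put $\zeta=(1-d)/c$ and $\zeta_1=(1+\beta_1-d)/c$. In the three theorems below, the initial state is deterministic and satisfies
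$$N_P(0)=1,\qquad z(0)\to\zeta,\qquad m(0)=m_K\to m_0\in[-1,1].$$
Random initial states are covered by conditioning. The **fixation time** $T\le\infty$ is the first time at which the population is nonempty and consists only of $AP$ or only of $aP$.

Let $\rho_A=(1+m_0)/2=1-\rho_a$. The mutants are initially approximated by the following branching process $\bar N=(\bar N_A,\bar N_a)$ from [1]. An individual of type $\alpha$ dies at rate $1$, begets its own type at rate $\frac12(1+(1+\beta_1)\rho_\alpha-\frac{\beta_2}2\rho_{\bar\alpha})$, and begets the other type $\bar\alpha$ at rate $\frac12(1-\frac{\beta_2}2)\rho_{\bar\alpha}$.

Set
$$\kappa=\frac{\beta_1-\beta_2}2,\quad \gamma=\frac{\beta_1+\beta_2}2,\quad \mu=\frac{\beta_1-2}4,\quad r=\frac{\beta_1+2}4,\quad \omega=\frac{2-\beta_2}4=\frac\kappa2-\mu=r-\frac\gamma2,$$
$$\lambda(m)=\mu+\frac{\omega+\sqrt{\omega^2+2\gamma rm^2}}2,\qquad \chi(m)=\frac{\gamma m}{2(\lambda(m)-\mu)},\qquad M(m)=\frac{rm}{\lambda(m)-\mu}.$$
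The growth rate of $\bar N$ is $\lambda(m_0)$. The function $\lambda$ increases with $|m|$, from $\lambda(0)=\kappa/2$ to $\lambda(1)=\beta_1/2$. If $\beta_1\le\beta_2$, it vanishes at $\pm m_c$, where
$$m_c=\sqrt{\frac{(\beta_2-\beta_1)(2-\beta_1)}{(\beta_1+\beta_2)(2+\beta_1)}}\in[0,1).$$

### 1.2 Previous results

To my knowledge, the best result for this model is still Theorem 1 of [1]. It assumes $m_0\ne0$ and $\lambda(m_0)\neq0$. It states that the fixation probability tends to the survival probability of $\bar N$, that the initial majority phenotype wins, and that on fixation
$$\frac T{\ln K}\to\frac1{\lambda(m_0)}+\frac2{\beta_1}. \tag{1}$$
Otherwise the mutant dies out in time $o(\ln K)$ and leaves the residents essentially unchanged. For $\lambda(m_0)<0$ it gives no rate of decay for the fixation probability.

Several ideas used below come from other settings. The division of an invasion into three phases follows [1, 2]. Barbour, Hamza, Kaspi and Klebaner [3] proved that a population process escaping from a boundary follows its deterministic flow with a random time shift; Theorem 1(a) is in this spirit. Noisy passages near saddles were studied by Kifer [4] and Bakhtin [5]. The threshold at which a second eigenvalue equals half the first is classical for branching processes [6, Ch. V]. Cube-root scaling occurs in critical epidemics [7]. A survival probability of order $K^{-1/2}$ was recently obtained for a quasi-critical birth–death process [8]. In our critical regime, the fitness of the mutant is itself driven by genetic drift at the other locus, and the limit is a two-dimensional diffusion.

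### 1.3 New results

When $\lambda=\lambda(m_0)>0$, define the martingale limit
$$W=\zeta^{-1}\lim_{t\to\infty} e^{-\lambda t}\big(\bar N_A+\bar N_a+\chi(m_0)(\bar N_A-\bar N_a)\big)(t).$$
If moreover $m_0=0$, then $2\mu>\lambda$ is equivalent to $\beta_1+\beta_2>4$. In that case also define
$$W'=\zeta^{-1}\lim_{t\to\infty} e^{-\mu t}(\bar N_A-\bar N_a)(t).$$
In Theorem 1, these limits are conditioned on survival of $\bar N$. The variable $G$ is standard Gumbel and $\mathcal N$ is standard normal, independent of each other and of $\bar N$.

**Theorem 1 (supercritical mutant).** *Let $\lambda=\lambda(m_0)>0$. Then $\mathbb P(T<\infty)\to\mathbb P(\bar N\text{ survives})$. Conditionally on $T<\infty$, we have $z(T)\to\zeta_1$ in probability, and the following holds.*

*(a) If $m_0\ne0$, the initial majority phenotype wins with probability tending to one. For a deterministic constant $C(m_0)$,*
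$$T-\Big(\frac1{\lambda(m_K)}+\frac2{\beta_1}\Big)\ln K\ \Rightarrow\ -\frac{\ln W}\lambda+\frac{2G}{\beta_1}+C(m_0).$$

*(b) Let $m_0=0$, so that $\beta_1>\beta_2$. With the constant $\nu>0$ of (12), define $\delta_K$ and $Z_0$ as follows.*

| | $\delta_K$ | $Z_0$ |
|---|---|---|
| $\beta_1+\beta_2<4$ | $\sqrt{\ln K/K}$ | $\sqrt{2/(\zeta\lambda)}\ \mathcal N$ |
| $\beta_1+\beta_2=4$ | $\sqrt{\ln K/K}$ | $\sqrt{(2+\nu^2(2+\lambda))/(\zeta\lambda)}\ \mathcal N$ |
| $\beta_1+\beta_2>4$ | $K^{-(2-\beta_2)/(\beta_1-\beta_2)}$ | $\nu\,W'\,W^{-\mu/\lambda}$ |

*If $m_K/\delta_K\to x\in\mathbb R$, put $\Delta_K=\delta_K$ and $Z=x+Z_0$. If $m_K/\delta_K\to\pm\infty$, put $\Delta_K=|m_K|$ and $Z=\pm1$. For a deterministic constant $C_0$,*
$$T-\Big(\frac1{\lambda(m_K)}+\frac2{\beta_1}\Big)\ln K+\frac{\ln\Delta_K}{\beta_1}\ \Rightarrow\ -\frac{\ln W}\lambda+\frac{2G-\ln|Z|}{\beta_1}+C_0,$$
*jointly with $\mathbf 1\{AP\text{ fixes}\}\Rightarrow\mathbf 1\{Z>0\}$.*

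In particular, (1) is false for balanced residents. For $m_K=0$ the limit is
$$\frac T{\ln K}\to\frac4{\beta_1-\beta_2}+\frac1{\beta_1}\Big(2+\min\Big\{\frac12,\ \frac{2-\beta_2}{\beta_1-\beta_2}\Big\}\Big).$$
In this case the winner is asymptotically a fair coin if $\beta_1+\beta_2\le4$. If $\beta_1+\beta_2>4$, the phenotype of the first mutant wins with limiting probability strictly greater than $1/2$ (see §4.1).

For the critical case let $\beta_1\le\beta_2$ and, by symmetry, $m_0=m_c$. Put $k=1$ if $\beta_1<\beta_2$, and $k=2$ if $\beta_1=\beta_2$. Let
$$\varepsilon=K^{-1/(k+2)},\qquad D(m)=\frac{2(1-m^2)}\zeta,\qquad g(m)=\frac{r(M-m)+\frac\gamma2m(1-mM)}{1+\chi M}.$$
Define the positive constants
$$\lambda_*=\lim_{m\to m_c}\frac{\lambda(m)}{(m-m_c)^k},\quad g_*=\lim_{m\to m_c}\frac{g(m)}{(m-m_c)^{k-1}},\quad D_*=D(m_c),\quad \sigma^2=\frac2\zeta\,\frac{1+2\chi M+\chi^2}{1+\chi M}\Big|_{m=m_c}.$$
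With independent Brownian motions $B_1,B_2$, consider the diffusion on $\mathbb R\times[0,\infty)$
$$dX=g_*X^{k-1}Y\,dt+\sqrt{D_*}\,dB_1,\qquad dY=\lambda_*X^kY\,dt+\sigma\sqrt Y\,dB_2. \tag{2}$$
By the Yamada–Watanabe theorem [9], it is well posed up to its explosion time $\mathcal T$. For $\theta\geq0$ let $\varphi_\theta(x,y_0)=\mathbb E_{x,y_0}[e^{-\theta\mathcal T};\mathcal T<\infty]$.

**Theorem 2 (critical mutant).** *The limit $\Phi_\theta(x)=\lim_{y_0\downarrow0}\varphi_\theta(x,y_0)/y_0$ exists and lies in $(0,\infty)$. If $(m_K-m_c)/\varepsilon\to x\in\mathbb R$, then*
$$\mathbb P(T<\infty)\sim\frac{1\pm\chi(m_c)}\zeta\,\Phi_0(x)\,K^{-k/(k+2)},$$
*with $+$ if the first mutant is $AP$ and $-$ if it is $aP$. Conditionally on $T<\infty$, the variable $T/K^{k/(k+2)}$ converges to the law on $(0,\infty)$ with Laplace transform $\Phi_\theta(x)/\Phi_0(x)$.*

**Theorem 3 (subcritical mutant).** *If $\lambda(m_0)<0$, then*
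$$\lim_{K\to\infty}\frac{\ln\mathbb P(T<\infty)}{\sqrt K}=-\int_{|m_0|}^{m_c}\sqrt{\frac{\zeta\,|\lambda(m)|}{1-m^2}}\;dm .$$

The proofs do not use the results of [1].

## 2. Preliminaries

Constants $C$ do not depend on $K$ and may change from line to line. "Whp" means with probability tending to one. We write $\mathcal L$ for the generator and $\Gamma(f,f')=\sum\text{rate}\cdot\Delta f\,\Delta f'$, with $\Gamma(f)=\Gamma(f,f)$. The martingale part of $f$ then has bracket $\int\Gamma(f)\,dt$.

Lemmas are stated for deterministic sequences of initial states. We apply them at stopping times using the strong Markov property, subsequences and Skorokhod's representation. We also use the diagonal argument: a convergence valid for every fixed $L$ remains valid for $L=L_K\to\infty$ slowly enough.

**Drifts.** Give $A$ the value $+1$ and $a$ the value $-1$. A pair with values $\alpha,\alpha'$ whose first member carries $P$ reproduces at rate $(1+\kappa+\gamma\alpha\alpha')/n$. Summing over pairs gives the following birth rates, divided by $n$.

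| | unweighted | weighted by the offspring's value |
|---|---|---|
| all offspring | $1+\kappa y+\gamma us$ | $s+\frac{\beta_1}2(u+ys)$ |
| $p$-offspring | $q\,(1+\frac12(\kappa y+\gamma um))$ | $q\,(ru+m+\mu ym)$ |

A birth changes an average over $n$ individuals by (new value $-$ average)$/(n+1)$. Deaths do not change its expectation. So, when $N_p\ge2$,
$$\mathcal L(y,u,s)=\tfrac n{n+1}(F_y,F_u,F_s),\qquad \mathcal Lm=\tfrac{N_p}{N_p+1}F_m,$$
where
$$F_y=qh,\qquad h=\tfrac12\big(\kappa y+\gamma u(2s-m)\big),$$
$$\binom{F_u}{F_s}=\big(Q(y)-\gamma us\,I\big)\binom us,\qquad Q(y)=\begin{pmatrix}\mu+\frac{\beta_2}2y&ry\\[2pt] \frac{\beta_1}2&\frac{\beta_2}2y\end{pmatrix}, \tag{3}$$
$$F_m=r(s-m)+\tfrac\gamma2m(y-um)=u\big(r-\tfrac\gamma2m^2\big)-\omega ym. \tag{4}$$
We will also use the form
$$F_s=\tfrac{\beta_1}2u(1-s^2)+\tfrac{\beta_2}2s(y-us). \tag{5}$$
Finally $\mathcal Lz=cz(\bar z-z)$, where $\bar z=(1+\kappa y+\gamma us-d)/c$.

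By *the flow* we mean the equations $(y,u,m)'=(F_y,F_u,F_m)$ and $z'=cz(\bar z-z)$ on $\{|u|\le y\le1,\ |m|\le1,\ z>0\}$. The martingale parts have brackets $O(1/N_p)$ per unit time. By Gronwall's lemma, the process therefore follows the flow on bounded time intervals on which $N_p\to\infty$. This includes limits lying in the face $y=1$.

**Rare mutants.** We have $F_m=O(y)$ and
$$\binom{F_y}{F_u}=J(m)\binom yu+O(y^2),\qquad J(m)=\begin{pmatrix}\kappa/2&\gamma m/2\\ rm&\mu\end{pmatrix}.$$
The eigenvalues of $J(m)$ are $\lambda(m)$ and $\lambda_-(m)\le\mu$. The left and right eigenvectors for $\lambda(m)$ are $(1,\chi)$ and $(1,M)^{\mathsf T}$. We have $m\le M(m)\le 1$ on $[0,1]$. Also $|\chi|\le\chi(1)=\gamma/(2r)<1$, so $y+\chi u\asymp y$.

Let $z$ stay in a compact subset of $(0,\infty)$. Births and deaths of $P$-individuals have total rate $O(Ky)$, change $y,u$ by $O(1/K)$, and do not change $m$. Those of $p$-individuals have total rate $O(K)$, change $y,u$ by $O(y/K)$, and change $m$ by $O(1/N_p)$. Moreover $1/K=O(y)$ when $y>0$. Hence, for $0<y\le1/2$,
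$$\Gamma(y),\ \Gamma(u),\ \Gamma(y,m),\ \Gamma(u,m)=O(y/K),\qquad K\Gamma(m)=D(m)+O(y+|z-\zeta|). \tag{6}$$
It follows that
$$\mathcal L\big(y+\chi(m)u\big)=\lambda(m)\big(y+\chi(m)u\big)+O(y^2). \tag{7}$$

**Lemma 1 (population size).** *Let $z(0)\in[a_1,a_2]$, with $[a_1-\delta,a_2+\delta]$ in a fixed compact subset of $(0,\infty)$. The probability that $z$ leaves $[a_1-\delta,a_2+\delta]$ before time $K$ and before $\bar z$ leaves $[a_1,a_2]$ is at most $CK^2e^{-K\delta^2/C}$.*

*Proof.* Let $f=e^{\theta(n-Ka_2)}$, with $\theta$ a small multiple of $\delta$. Then $\mathcal Lf\le nf\,(\theta c(\bar z-z)+C\theta^2)$. This is nonpositive for $z\ge a_2+\delta/2$, and at most $CKe^{\theta K\delta/2}$ otherwise. Optional stopping bounds the probability of the upper exit. The lower exit is treated in the same way. ∎

## 3. The last phase

Put $V=q+(1-s)+\frac{\beta_1}{4r}(1-m)$. When $V$ is small and $n$ is large, (4) and (5) give
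$$h=\tfrac{\beta_1}2+O(V),\qquad \mathcal L(1-s)\le-\tfrac34\beta_1(1-s),\qquad \mathcal L(1-m)\le r(1-s)-\tfrac r2(1-m). \tag{8}$$
Thus $\mathcal LV\le-V/C$. The same inequalities hold for the flow.

**Lemma 2.** *If the flow starts with $u>0$, $m>0$ and $\lambda(s)>0$, then $V\to0$ exponentially fast and $z\to\zeta_1$.*

*Proof.* By (3), $u$ and $s$ stay positive. So does $m$, because $F_m=rs$ at $m=0$. By (5), $s$ is nondecreasing, with limit $s_\infty$.

We cannot have $y\to0$. Otherwise $m\to s_\infty$, and the logarithmic derivative of $y+\chi(s_\infty)u$ would tend to $\lambda(s_\infty)>0$.

If $s_\infty<1$, then (5) gives $\int u<\infty$. Since $F_u\ge rs(0)y-Cu$, also $\int y<\infty$. As $y'$ is bounded, this forces $y\to0$, a contradiction. So $s\to1$.

Now $F_m\ge r(s-m)$ gives $m\to1$, and $0\le y-u\le1-s\to0$. Therefore $y'=\frac q2(\beta_1y+o(1))$. Since $\limsup y>0$, we get $y\to1$. The exponential rate follows from (8), and $z\to\zeta_1$ because $\bar z\to\zeta_1$. ∎

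**Lemma 3.** *Suppose $V(0)\to0$, $z(0)\to\zeta_1$ and $N_p(0)\ge K^{0.74}$. Then $AP$ fixes whp, $z(T)\to\zeta_1$, and*
$$\tfrac{\beta_1}2T-\ln(Kq(0))\Rightarrow G+c_1,\qquad c_1=\ln\frac{\zeta_1\beta_1}{2+2\beta_1}.$$

*Proof.* Fix an integer $j\ge2$ and a small $\eta>0$. Let $\tau$ be the first time at which $N_p=j$, or $V\ge\eta$, or $|z-\zeta_1|\ge\eta$, or $t=K$.

Since $\mathcal LV\le-V/C$, both $\sup_{t\le\tau}V$ and $\int_0^\tau V$ tend to $0$ in probability. By Lemma 1, so does $\sup_{t\le\tau}|z-\zeta_1|$.

The per capita birth and death rates of $N_p$ are close to $1+\beta_1/2$ and $1+\beta_1$. Hence $\mathcal L(1/N_p)\ge1/(CN_p)$, and $\mathbb E\int_0^\tau dt/N_p\le C/j$. Also
$$\mathcal L\ln q=-\beta_1/2+O(V+1/N_p),\qquad \Gamma(\ln q)=O(1/N_p).$$
Therefore
$$\mathbb E\big|\ln q(\tau)-\ln q(0)+\tfrac{\beta_1}2\tau\big|\le Cj^{-1/2}+o(1). \tag{9}$$
In particular, whp $\tau<K$, $N_p(\tau)=j$, and $\tau>t_*:=1.4\,\beta_1^{-1}\ln K$.

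By (8), $\mathbb E[1-s(t_*);t_*<\tau]\le2K^{-1.05}$. Since $1-s\ge2/n$ whenever allele $a$ is present, that allele is lost before $\tau$ whp.

On bounded time intervals after $\tau$, the process $N_p$ converges to a linear birth–death process with rates $1+\beta_1/2$ and $1+\beta_1$, started from $j$. One of its lines survives to time $t$ with probability asymptotic to $\frac{\beta_1}{2+2\beta_1}e^{-\beta_1t/2}$. Its extinction time $T_j$ therefore satisfies
$$\tfrac{\beta_1}2T_j-\ln\tfrac{j\beta_1}{2+2\beta_1}\Rightarrow G\qquad(j\to\infty).$$
Combine this with (9) and $Kq(\tau)\to j/\zeta_1$, letting first $K\to\infty$ and then $j\to\infty$. ∎

## 4. Growth of a supercritical mutant

### 4.1 The branching phase

On a fixed time interval, $N_P$ is dominated by a Yule process, and $(z,m)\to(\zeta,m_0)$ uniformly. The jump rates of $(N_{AP},N_{aP})$ then converge to those of $\bar N$, uniformly on bounded sets. If both processes are driven by the same Poisson measures, they agree on this interval whp.

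This holds for every sign of $\lambda(m_0)$, and also for $\beta_1=0$. It gives the assertions of [1] on the event that $\bar N$ dies out.

Now let $\lambda=\lambda(m_0)>0$. The martingales defining $W$ and, when $m_0=0$ and $2\mu>\lambda$, $W'$ are bounded in $L^2$ and have nonzero mean. We record three facts.

1. *$W>0$ on survival.* By the branching property, $\mathbb P(W=0\mid\mathcal F_t)\le\pi^{|\bar N(t)|}$ for some $\pi<1$, and $|\bar N(t)|\to\infty$ on survival.

2. *On survival, $W'\neq0$ and $W'W^{-\mu/\lambda}$ has no atoms.* Conditioning on the first jump writes $W'=e^{-\mu\tau}W''$, with $\tau$ exponential and independent of $W''$. So $W'$ has no atom outside $0$. A sum of independent such variables vanishes, almost surely, only if every term does. The argument of fact 1 then gives $W'\ne0$ on survival.

   For the ratio, note that on survival there is a.s. an integer time at which two individuals have surviving descent. At any fixed integer time, choose an individual, and condition on everything except the exponential time $\tau$ to its first event. If its line and some other line survive, the ratio has the form
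   $$(a'+b'e^{-\mu\tau})(a+be^{-\lambda\tau})^{-\mu/\lambda},\qquad a,b>0,\quad b'\neq0 .$$
   Since $0<\mu<\lambda$, this is a nonconstant analytic function of $\tau$. It therefore has no atoms.

3. *If the first mutant is $AP$, then $\mathbb P(W'>0)>\mathbb P(W'<0)$.* On the event that $\bar N_A=\bar N_a$ at some time, $W'$ is symmetric, by the strong Markov property. On the complement, $W'>0$. The complement has positive probability because $\mathbb EW'>0$.

Choose $a_K\to\infty$ so slowly that the coupling holds whp on $[0,a_K]$, $z(a_K)\to\zeta$, $e^{\lambda a_K}\le\ln\ln K$, and $a_K(\lambda(m_K)-\lambda)\to0$. Then, in probability,
$$Ke^{-\lambda a_K}(y+\chi(m)u)(a_K)\to W,\qquad Ke^{-\mu a_K}u(a_K)\to W',\qquad m(a_K)-m_K=O_{\mathbb P}\big(\sqrt{a_K/K}\big), \tag{10}$$
the second statement whenever $W'$ is defined.

### 4.2 Reaching positive frequency

**Lemma 4.** *Suppose $N_P(0)\to\infty$, $y(0)\to0$, $z(0)\to\zeta$ and $m(0)\to m_0$, with $\lambda=\lambda(m_0)>0$. Put*
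$$\lambda_K=\lambda(m(0)),\quad H=y+\chi(m(0))u,\quad t_K=-\lambda_K^{-1}\ln H(0),\quad E(t)=e^{\lambda_K(t-t_K)}.$$
*There is $L_0$ such that, uniformly for $t\le t_K-L_0$,*
$$|H(t)/E(t)-1|+|m(t)-m_0|+|z(t)-\zeta|\le CE(t)+o_{\mathbb P}(1). \tag{11}$$
*Moreover, $(y,u,m)(t_K+\cdot)$ converges locally uniformly in probability to an orbit of the flow that depends only on $m_0$. If $m_0>0$, this orbit satisfies the hypotheses of Lemma 2 at all sufficiently negative times. If $m_0=0$, it is $(\bar y,0,0)$, where $\bar y(t)=(1+e^{-\lambda t})^{-1}$.*

*Proof.* Stop when $H/E\notin[\frac12,2]$ or $|z-\zeta|>\zeta/2$, and at the latest at $t_K-L_0=O(\ln K)$. Until then,
$$|m(t)-m(0)|\le CE(t)+O_{\mathbb P}\big(\sqrt{\ln K/K}\big),\qquad \mathcal L\ln H=\lambda_K+O\big(|m-m(0)|+y+1/N_P\big).$$
Also $\Gamma(\ln H)=O(1/N_P)$, and $\int dt/N_P\le C/N_P(0)\to0$. Integration gives $|\ln(H/E)|\le CE+o_{\mathbb P}(1)$. Lemma 1 gives the bound on $z$. For large $L_0$, early stopping therefore has vanishing probability. This proves (11).

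Let $\mathbf x$ be a limit point of $(y,u,m-m_0)(t_K+\cdot)$. It solves $\mathbf x'=\mathsf J\mathbf x+R(\mathbf x)$, where $\mathsf J$ is the Jacobian at the equilibrium and $R$ vanishes to second order. The eigenvalues of $\mathsf J$ are $\lambda,\lambda_-(m_0),0$, and $(1,\chi(m_0),0)$ is a left eigenvector for $\lambda$.

By (11), $\mathbf x=O(e^{\lambda t})$ and $y+\chi(m_0)u\sim e^{\lambda t}$ as $t\to-\infty$. Variation of constants from $-\infty$ gives
$$\mathbf x(t)=e^{\lambda t}\mathbf e+\int_{-\infty}^te^{\mathsf J(t-t')}R(\mathbf x(t'))\,dt',$$
where $\mathbf e$ is the right eigenvector with $(1,\chi(m_0),0)\mathbf e=1$. For two such solutions, $f(t)=e^{-\lambda t}|\mathbf x-\tilde{\mathbf x}|(t)$ is bounded near $-\infty$ and satisfies $f(t)\le C\int_{-\infty}^te^{\lambda t'}f(t')\,dt'$. Hence $f=0$, and the limit is unique.

If $m_0>0$, then $u/y\to M(m_0)>0$ as $t\to-\infty$. If $m_0=0$, then $(\bar y,0,0)$ is such a solution. ∎

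**Proof of Theorem 1(a).** By symmetry take $m_0>0$. Let $\bar q$ be the $q$-coordinate of the orbit in Lemma 4. By Lemma 2 and (8), $\ln\bar q(t)+\beta_1t/2$ has a finite limit $c(m_0)$. Apply Lemma 3 at time $t_K+L_K$. In the setting of Lemma 4, this shows that $AP$ fixes whp and
$$T-t_K-\tfrac2{\beta_1}\ln K\Rightarrow\tfrac2{\beta_1}G+C(m_0),\qquad C(m_0)=\tfrac2{\beta_1}\big(c_1+c(m_0)\big).$$
On survival of $\bar N$, use this result from time $a_K$ onwards. By (10),
$$a_K+t_K=\frac{\ln K}{\lambda(m_K)}-\frac{\ln W}\lambda+o_{\mathbb P}(1).\qquad∎$$

The coupling works from any fixed nonzero number of mutants. Passing to subsequences along which $N_P(0)$ is bounded or diverges, we also obtain the following.

**Corollary 5.** *If $N_P(0)\ge1$, $y(0)\to0$, $z(0)\to\zeta$ and $m(0)\to m_0>0$ with $\lambda(m_0)>0$, then $\liminf\mathbb P(T<\infty)>0$.*

## 5. Symmetry breaking: proof of Theorem 1(b)

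Here $m_0=0$ and $\lambda=\kappa/2$, so $\lambda+\gamma/2=\beta_1/2$. Write $\mathbf v=(u,s)^{\mathsf T}$ and $\mathbf 1=(1,1)^{\mathsf T}$. The orbit of Lemma 4 now ends at the saddle $y=1$, $\mathbf v=0$. We find the asymmetry with which the process arrives there, and then follow it as it leaves.

### 5.1 The linearised equation

Let $\Pi(t,t')$ be the fundamental matrix of $\mathbf v'=Q(\bar y(t))\mathbf v$. Its entries are positive for $t>t'$. We have $Q(1)\mathbf 1=\gamma\mathbf 1$, and the other eigenvalue of $Q(1)$ is $\beta_2/2-r<0$. Since $Q(\bar y)-Q(1)$ is integrable at $+\infty$, variation of constants gives
$$e^{-\gamma L}\Pi(L,t)\to c_2\mathbf 1\,\ell(t)\qquad(L\to\infty).$$
Here $\ell=(\ell_1,\ell_2)\geq0$ is a row vector solving $\ell'=-\ell\,Q(\bar y)$, and $c_2>0$ is a normalisation fixed below. The inequality $Q(y)\mathbf 1\ge(\gamma-Cq)\mathbf 1$ shows that $\ell\ne0$. Hence $\ell(t)=\ell(t+1)\Pi(t+1,t)$ has positive entries.

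Put $\psi(t)=1+\int_0^te^{\mu t'}dt'$, and fix $\mu'$ with $\max(\mu,0)<\mu'<\lambda$. The first column of $e^{Q(0)t}$ is $O(\psi(t))=O(e^{\mu't})$, and the second is $(0,1)^{\mathsf T}$. By Gronwall's lemma, $|\ell(-t)|\le Ce^{\mu't}$ for $t\ge0$.

The equation $-\ell_2'=\bar y\,(r\ell_1+\frac{\beta_2}2\ell_2)$ now shows that $\ell_2(-t)$ increases to a finite limit. We choose $c_2$ so that this limit is $1$. The equation $-\ell_1'=(\mu+\frac{\beta_2}2\bar y)\ell_1+\frac{\beta_1}2\ell_2$ then gives $\ell_1(-t)=O(\psi(t))$ and, if $\mu>0$,
$$\nu:=\lim_{t\to\infty}e^{-\mu t}\ell_1(-t)\in(0,\infty). \tag{12}$$

### 5.2 The asymmetry on arrival

Restart the clock at $a_K$, on survival of $\bar N$. We may take the new initial states deterministic, with the first two quantities in (10) converging to $w>0$ and $w'$, and with $m(0)=m_K+o(\sqrt{\ln K/K})$. Then $s(0)=m_K+o(\Delta_K)$. Since $\lambda_K\ge\lambda$,
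$$t_K\le\lambda^{-1}\ln(K/w)-a_K+o(1),$$
with equality when $m_K/\delta_K$ is bounded.

We claim that $\mathbf v(t_K)/\Delta_K$ is tight and that
$$\ell(0)\mathbf v(t_K)/\Delta_K\Rightarrow Z, \tag{13}$$
where $W,W'$ take the values $w,w'$.

**An a priori bound.** Let $\tau$ be the first time at which $N_P=0$, or $y(t)>C_1e^{\lambda(t-t_K)}$, or $z\notin[1/C_1,C_1]$. By Lemma 4, $\tau>t_K$ whp if $C_1$ is large. Before $\tau$,
$$\mathcal L\mathbf v=Q(0)\mathbf v+O(y|\mathbf v|),\qquad \Gamma(u)=O(y/K),\qquad \Gamma(s)=O(1/K).$$
Set
$$\Sigma_K=K^{-1}\int_0^{t_K}\big(1+\psi(t)^2e^{-\lambda t}\big)\,dt .$$

- If $2\mu\le\lambda$, then $\psi(t)\le Ce^{\lambda t/2}$ and $|u(0)|\le C\ln\ln K/K$. So $\Sigma_K=O(\delta_K^2)$ and $\psi(t_K)u(0)=o(\delta_K)$.
- If $2\mu>\lambda$, then $\delta_K=K^{\mu/\lambda-1}$. So $\Sigma_K=O(e^{-(2\mu-\lambda)a_K}\delta_K^2)=o(\delta_K^2)$ and $\psi(t_K)u(0)=O(\delta_K)$.

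Apply variation of constants with $e^{Q(0)t}$. For $t\le t_K$, the initial term is $O(\Delta_K)$, and the stochastic integral has second moment $O(\Sigma_K)$. Thus $f(t)=\mathbb E[|\mathbf v(t)|;t<\tau]$ satisfies
$$f(t)\le C\Delta_K+C\int_0^te^{(\lambda-\mu')(t'-t_K)}f(t')\,dt'.$$
Gronwall's lemma gives $f\le C\Delta_K$ on $[0,t_K]$. This proves tightness.

**An approximate martingale.** The drift of $\Xi(t)=\ell(t-t_K)\mathbf v(t)$ is bounded by
$$Ce^{\mu'(t_K-t)}\big(|y(t)-\bar y(t-t_K)|+y|s|+1/K\big)\,|\mathbf v| .$$
Before $\tau$, the factor in parentheses is at most $Ce^{\lambda(t-t_K)}$. So the drift accumulated on $[0,t_K-L]$ has $L^1$ norm at most $Ce^{-(\lambda-\mu')L}\Delta_K$. On $[t_K-L,t_K]$, that factor tends to zero uniformly in probability. The total drift is therefore $o_{\mathbb P}(\Delta_K)$.

The martingale part of $\Xi$ has variance $O(\Sigma_K)$, and
$$\Xi(0)=m_K+\mathbf 1_{\{2\mu>\lambda\}}\,\nu e^{\mu t_K}u(0)+o(\Delta_K).$$
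This proves (13) when $|m_K|/\delta_K\to\infty$. It also proves (13) when $x$ is finite and $2\mu>\lambda$, since then $e^{\mu t_K}u(0)/\delta_K\to w'w^{-\mu/\lambda}$.

Finally, let $x$ be finite and $2\mu\le\lambda$. Near the initial equilibrium, residents are born and die at per capita rate $1$, and mutants at rates $1+\lambda$ and $1$. So (11) gives
$$K\Gamma(s)=\frac2\zeta+O(E)+o_{\mathbb P}(1),\qquad K\Gamma(u)=e^{\lambda(t-t_K)}\Big(\frac{2+\lambda}\zeta+O(E)+o_{\mathbb P}(1)\Big).$$
The cross term $\Gamma(u,s)=O(y/K)$ and the last $L_0$ units of time contribute $O(1/K)$ to the bracket of $\Xi$. By (12), this bracket is therefore asymptotic to
$$\frac{t_K}{\zeta K}\Big(2+\mathbf 1_{\{2\mu=\lambda\}}\,\nu^2(2+\lambda)\Big),\qquad\text{where } t_K\sim\frac{\ln K}\lambda .$$
The jumps of $\Xi$ are $O(\psi(t_K)/K)=o(\delta_K)$. The martingale central limit theorem [10, Thm 7.1.4] completes the proof of (13).

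On $[t_K,t_K+L]$, the noise in $\mathbf v$ is $O_{\mathbb P}(K^{-1/2})=o_{\mathbb P}(\Delta_K)$, so $\mathbf v/\Delta_K$ follows the linearised equation. For $L_K\to\infty$ slowly enough, the state at time $t_K+L_K$ thus satisfies
$$e^{-\gamma L_K}\mathbf v/\Delta_K\Rightarrow c_2Z\,\mathbf 1,\qquad e^{\lambda L_K}q\to1,\qquad z\to\zeta_2:=\frac{1+\kappa-d}c. \tag{14}$$
We have $Z\neq0$ almost surely; for $2\mu>\lambda$ this is fact 2 of §4.1.

### 5.3 Leaving the saddle

**Lemma 6.** *Suppose $1/\ln K\le q(0)\to0$, $s(0)\to0$, $\sqrt K\,s(0)\to+\infty$, $u(0)/s(0)\to1$ and $z(0)\to\zeta_2$. Then $AP$ fixes whp, $z(T)\to\zeta_1$, and for a constant $c_3$,*
$$\tfrac{\beta_1}2T-\ln(Kq(0))+\tfrac12\ln s(0)\Rightarrow G+c_3 .$$

*Proof.* Put $E(t)=s(0)e^{\gamma t}$, and define $t'_K$ by $E(t'_K)=1$. Stop when $|\mathbf v|_\infty>2E$, or $|\ln(q/q(0))+\lambda t|>1$, or $|z-\zeta_2|>\zeta_2/2$, and at the latest at $t'_K-L_0$. Since $\lambda/\gamma\le1/2$, until then
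$$N_p\ge K^{3/4}/(C\ln K). \tag{15}$$

We have $\mathcal L\mathbf v=Q(1)\mathbf v+O((q+E^2+1/K)E)$ and $\int q\,dt\le Cq(0)$. Let $\mathcal M$ be the stopped martingale part of $\mathbf v$. Doob's inequality gives $\sup_te^{-\gamma t/2}|\mathcal M_t|=O_{\mathbb P}(K^{-1/2})$. After integration by parts,
$$\int_0^te^{Q(1)(t-t')}d\mathcal M_{t'}=O_{\mathbb P}(K^{-1/2})\,e^{\gamma t}=o_{\mathbb P}(1)\,E(t)$$
uniformly in $t$. Also $\mathcal L\ln q=-h+O(1/N_p)$ and $\Gamma(\ln q)=O(1/N_p)$, where $h=\lambda+O(q+E)$. Consequently
$$\mathbf v/E=\mathbf 1+O(E^2)+o_{\mathbb P}(1),\qquad \ln(q/q(0))+\lambda t=O(E)+o_{\mathbb P}(1).$$
With Lemma 1, this excludes early stopping whp when $L_0$ is large. The bound (15) persists on bounded time intervals afterwards, with a different constant.

Every limit point of $(s,m)(t'_K+\cdot)$ therefore solves the flow in the face $y=1$,
$$s'=\gamma s(1-s^2),\qquad m'=-\omega m+s\big(r-\tfrac\gamma2m^2\big),$$
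with $|m|\le1$ and $s\sim e^{\gamma t}$ at $-\infty$. This determines $s$. It also determines $m$, because the $m$-derivative of the right side is at most $-\omega/2$ at very negative times. Variation of constants shows that $m>0$.

Lemma 2 applies to this orbit. Along it, $\int_{-\infty}^L(h-\lambda)\,dt-\gamma L/2$ thus has a finite limit $c'$ as $L\to\infty$. For $L_K\to\infty$ slowly enough,
$$\ln q(t'_K+L_K)=\ln q(0)-\lambda t'_K-\tfrac{\beta_1}2L_K-c'+o_{\mathbb P}(1).$$
By (15), Lemma 3 applies at this time. Since $(\frac{\beta_1}2-\lambda)t'_K=-\frac12\ln s(0)$, the claim follows with $c_3=c_1-c'$. ∎

Apply Lemma 6, or its mirror image if $Z<0$, to the state (14). The terms in $L_K$ cancel because $\lambda+\gamma/2=\beta_1/2$. Adding $a_K+t_K$ as in the proof of part (a) gives Theorem 1(b), with $C_0=(2c_3-\ln c_2)/\beta_1$. The asserted independence holds because the conditional limit laws of $\mathcal N$ and $G$ do not depend on the states at which we restarted. ∎

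## 6. The critical case: proof of Theorem 2

### 6.1 Corrected coordinates and the diffusion limit

We work near $y=0$, $m=m_c$, and remove the fast variable by the perturbed test function method. This variable is $v=u-M(m)y$. It satisfies
$$\mathcal Lv=\lambda_-(m)v+O(y^2),\qquad \lambda_-\le\mu<0 .$$
The drift $F_m$ is linear in $(y,u)$, and can be written $F_m=g(m)(y+\chi(m)u)+f(m)v$ with $f$ smooth. Define
$$\xi=m-m_c-\frac{f(m)}{\lambda_-(m)}\,v,\qquad H=y+\chi(m)u+\mathbf 1_{\{k=2\}}\frac{\gamma+r\chi'(0)}{2\omega}\,u^2 .$$
Then $H\asymp y$, $\xi=m-m_c+O(H)$, and $\mathcal L\xi=g(m)H+O(H^2)$.

When $k=2$ we have $\kappa=0$, $\mu=-\omega$ and $\chi(0)=0$. In that case (7) can be refined to
$$\mathcal L(y+\chi u)=\lambda(m)(y+\chi u)+(\gamma+r\chi'(0))u^2+O\big(y^2(|m|+y)+y/K\big).$$
Also $\mathcal L(u^2)=-2\omega u^2$ up to an error of the same order, so the $u^2$ terms cancel in $\mathcal LH$. For both values of $k$ we obtain
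$$\begin{aligned}\mathcal LH&=H\Big[\lambda_*\xi^k+O\big(|\xi|^{k+1}+H(|\xi|+H)^{k-1}+1/K\big)\Big],\\ \mathcal L\xi&=H\Big[g_*\xi^{k-1}+O\big(|\xi|^k+H\big)\Big].\end{aligned} \tag{16}$$

A birth or death of $AP$ or $aP$ changes $H$ by $(1\pm\chi)/n+O(y/K)$ in absolute value. So $K\Gamma(H)\asymp H$, and to leading order $K\Gamma(H)$ is linear in $(y,u)$. When $v=0$ and $m=m_c$, births and deaths balance, and this linear form equals $\zeta^{-1}\sum_\pm(1\pm\chi)^2(y\pm u)=\sigma^2(y+\chi u)$. Writing $\epsilon'=|\xi|+H+|z-\zeta|+1/K$, we get
$$K\Gamma(H)=\sigma^2H+c_4v+O(\epsilon'H),\qquad K\Gamma(\xi)=D_*+O(\epsilon'),\qquad K\Gamma(\xi,H)=O(H) \tag{17}$$
for a constant $c_4$.

Set
$$X_K(t)=\xi(\varepsilon^{-k}t)/\varepsilon,\qquad Y_K(t)=H(\varepsilon^{-k}t)/\varepsilon^2 .$$
Their jumps are $O(\varepsilon^{k+1})$ and $O(\varepsilon^k)$ respectively. Suppose $z(0)\to\zeta$, and stop $(X_K,Y_K)$ on leaving a bounded set. By Lemma 1, $z\to\zeta$ uniformly on bounded intervals of rescaled time.

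Integrating $\mathcal Lv=\lambda_-(m_c)v+O(\varepsilon^3)$, with $v=O(\varepsilon^2)$ and $\Gamma(v)=O(\varepsilon^2/K)$, gives
$$\int_0^t\varepsilon^{-2}v(\varepsilon^{-k}t')\,dt'=O_{\mathbb P}(\varepsilon)$$
locally uniformly in $t$. So by (16) and (17), the integrated drifts and brackets of $(X_K,Y_K)$ are those of (2), up to $o_{\mathbb P}(1)$. By the diffusion approximation theorem [10, Thm 7.4.1], localised, $(X_K,Y_K)$ converges to (2) up to exit from bounded sets, whenever its initial value converges.

### 6.2 The diffusion dies or grows

**Lemma 7.** *For each $R>0$, the diffusion (2) almost surely leaves $\{Y>0,\ X^kY<R\}$ in finite time, without exploding first.*

*Proof.* In this set the drift of $Y\ge0$ is at most $\lambda_*R$, so $Y$ does not explode. Neither does $X$, whose equation is linear given $Y$. If the process stays in the set forever, one of three cases occurs. Each has probability zero.

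*Case 1: $X^k=1$ at arbitrarily large times.* From any point with $X^k=1$ and $Y\le R$, the driftless process is absorbed at $Y=0$ within unit time, without leaving a fixed box, with probability bounded below. By Girsanov's theorem, whose kernels are bounded on the box, the same is true of (2). The strong Markov property excludes this case.

*Case 2: $X^k<1$ at all large times.* For $k=1$, we have $X\ge X(0)+\sqrt{D_*}B_1$. For $k=2$, the drift of $X^2$ is at least $D_*$, so $X$ leaves $(-1,1)$ in finite mean time.

*Case 3: $X^k>1$ at all large times.* Then $Y$ is eventually bounded with nonnegative drift, so $\int^\infty X^kY\,dt<\infty$. Hence $X-\sqrt{D_*}B_1$ converges. This contradicts the recurrence of $B_1$. ∎

### 6.3 Escape

**Lemma 8.** *There is a constant $C$ such that the following holds for all large $R$. If $(X_K(0),Y_K(0))$ is any bounded sequence with $X_K(0)^kY_K(0)\ge R$, and $z(0)\to\zeta$, then*
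$$\liminf_K\mathbb P\big(\varepsilon^kT\le R^{-1/6}\big)\ge1-CR^{-1/6}.$$
*Likewise $\mathbb P(\mathcal T\le R^{-1/6})\ge1-CR^{-1/6}$ if $X(0)^kY(0)\ge R$.*

*Proof.* By symmetry when $k=2$, assume $\xi(0)>0$. Put
$$\Theta=KH\xi^k,\qquad \varrho=H/\xi^2,\qquad \Lambda=\xi^k(1+\varrho).$$
In rescaled variables, $\Theta=X_K^kY_K$. Let $\tau$ be the exit time, in original time units, from
$$\Theta\ge R_0,\qquad 0<\xi<\eta_2,\qquad H\le\eta_1\xi,\qquad |z-\zeta|\le\zeta/2 .$$
Here $R_0$ is large, $\eta_1$ is small, and $\eta_2\le\eta_1$ is chosen later.

In this region the relative jumps of $H$ and $\xi$ are $O(1/R_0)$, and
$$\Gamma(\ln H)\le C\xi^k/\Theta,\qquad \Gamma(\ln\xi)\le C\varrho\,\xi^k/\Theta .$$
By (16), we can fix $R_0$ and $\eta_1$ so that
$$\tfrac12\lambda_*\xi^k\le\mathcal L\ln H\le2\lambda_*\xi^k,\qquad \tfrac12g_*\varrho\,\xi^k\le\mathcal L\ln\xi\le2g_*\varrho\,\xi^k, \tag{18}$$
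$$\mathcal L\Theta^{-j}\le-\Lambda\Theta^{-j}/C\qquad\text{for }j=1\text{ and }j=\tfrac k{k+2}. \tag{19}$$

For $j=k/(k+2)$ we have $\Lambda\ge\xi^k\varrho^{\,j}=\varepsilon^k\Theta^j$. So (19) gives $\mathbb E[\varepsilon^k\tau]\le CR^{-1/3}$.

For $j=1$, (19) gives $\mathbb E\int_0^\tau(\Lambda/\Theta)\,dt\le C/R$. Hence, with probability at least $1-C/R$, the martingale parts of $\ln H$ and $\ln\xi$ stay in $[-1,1]$ up to $\tau$. On this event $\Theta\ge e^{-3}R>R_0$.

By (18), the drift of $\ln\varrho$ is negative for $\varrho>2\lambda_*/g_*$ and positive for $\varrho<\lambda_*/(8g_*)$. On the same event, $\varrho$ therefore stays in $[1/C',C']$. The constant $C'$ may depend on $R$ and on the bound for the initial values, but not on $K$ or $\eta_2$.

Take $\eta_2<\eta_1/(2C')$. With Lemma 1, we conclude that, except with probability $C/R+o(1)$, the exit occurs at $\xi=\eta_2+o(1)$ with $\varrho\in[1/C',C']$.

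We check that, for small $\eta_2$, the flow from any such point eventually meets the hypotheses of Lemma 2. The ratio $U=u/y$ obeys
$$U'=m\big(r-\tfrac\gamma2U^2\big)-\omega U+O(y)\ge\omega m-\omega U-Cy .$$
As long as $\xi\asymp\eta_2$ and $H=O(C'\eta_2^2)$, we have $m\ge\eta_2^{k-1}/C$, so $U$ becomes positive within time $C\eta_2^{1-k}$. By (16) for the flow, during that time $\ln H$ changes by $O(\eta_2)$ and $\xi$ by $O(C'\eta_2^2)$, so these conditions persist. The flow thus reaches a point with $u>0$, $m>0$ and $s>m_c$.

Lemmas 2 and 3 now give fixation whp in a further time $O(\ln K)=o(\varepsilon^{-k})$. Markov's inequality for $\tau$ proves the first claim.

For the diffusion, (19) holds on the whole set $\{X^kY\ge R_0\}$, since there are no error terms. Stop when $X^kY$ leaves $[R_0,R']$. The mean exit time is at most $CR^{-1/3}$, and the lower exit has probability at most $R_0/R$. Let $R'\to\infty$. ∎

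### 6.4 Few mutants

**Lemma 9.** *Suppose $|X_K(0)|\le R$, $z(0)\to\zeta$ and $0<y_0:=Y_K(0)<\delta\le1/2$. Here $\delta$ is fixed and $y_0$ may depend on $K$. Let $\tau$ be the exit time of $Y_K$ from $(0,\delta)$. For large $K$ there is an event $\mathcal A$ on which*
$$\tau\le\delta^{1/4},\qquad |X_K(\tau)-X_K(0)|\le\delta^{1/32},\qquad z(\varepsilon^{-k}\tau)=\zeta+o(1),$$
*and which satisfies*
$$\mathbb P(\mathcal A^c)\le Cy_0\delta^{1/8},\qquad \delta\,\mathbb P\big(\mathcal A,\ Y_K(\tau)\ge\delta\big)=y_0\big(1+O(\delta^{1/8})+o(1)\big).$$
*The constants may depend on $R$, but not on $\delta$ or $y_0$.*

*Proof.* Time is rescaled throughout this proof. Put $\eta_K=|z(0)-\zeta|+K^{-1/8}$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $|X_K|>R+1$ or $|z-\zeta|>\eta_K$. By Lemma 1, an exit through $z$ before time $1$ has probability at most $e^{-K^{2/3}}$. This is negligible, since $y_0\ge\varepsilon^k/C$.

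*Duration.* Before $\tau'$, the drift of $Y_K$ is $O(Y_K)$, and its bracket grows at rate at least $Y_K/C$. Fix $t\le1$, and put $a(t')=C_1/(t-t'+C_1\varepsilon^k)$ for $t'\le t$. Then $C_1/2\le a\le\varepsilon^{-k}$, so $a$ times any jump of $Y_K$ is bounded. By Taylor's formula, the drift of $1-e^{-aY_K}$ is at most
$$Y_Ke^{-aY_K}\big(a^2/C_1+Ca-a^2/C\big),$$
which is nonpositive for large $C_1$. On $\{\tau'>t\}$ we have $a(t)Y_K(t)\ge1/C$. Thus
$$\mathbb P(\tau'>t)\le Cy_0/t. \tag{20}$$
From now on let $t=\delta^{1/4}$. Applying (20) on both halves of $[0,t]$ gives $\mathbb P(\tau'>t)\le Cy_0\delta/t^2=Cy_0\delta^{1/2}$.

*Displacement.* By the Burkholder–Rosenthal inequality, the oscillation of $X_K(\cdot\wedge\tau')$ over an interval of length $l\le1$ has conditional fourth moment at most $C(l^2+l\varepsilon^{2k+2})$. Let $\eta=\delta^{1/32}$ and $t_j=2^{-j}t$. If $X_K$ moves by more than $\eta$ before $\tau'\wedge t$, then for some $j\ge1$ we have $\tau'>t_j$ and the oscillation on $[t_j,t_{j-1}]$ exceeds $\eta2^{-j/8}/C$. By (20), this has probability at most
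$$C\sum_{j\ge1}\frac{2^{j/2}}{\eta^4}\Big(\frac{y_0}{t_j}\,t_j^2+t_j\varepsilon^{2k+2}\Big)\le\frac{Cy_0t}{\eta^4}=Cy_0\delta^{1/8}.$$

Let $\mathcal A$ be the complement of these exceptional events. The drift bound gives $\mathbb EY_K(\tau'\wedge t)=y_0(1+O(t))$. This variable is always at most $\delta+o(1)$, and on $\mathcal A$ it equals $0$ or $\delta+o(1)$. The last formula follows. ∎

Taking $\delta=1/2$, we see that when $X_K(0)$ is bounded and $z(0)\to\zeta$,
$$\mathbb P(T<\infty)\le C\,Y_K(0). \tag{21}$$

### 6.5 End of the proof

Fix $\theta\ge0$, and write $f_K=\mathbb E[e^{-\theta\varepsilon^kT};T<\infty]$ as a function of the initial state.

**Step 1.** *If $(X_K(0),Y_K(0))\to(x,y_0)$ with $y_0>0$, and $z(0)\to\zeta$, then $f_K\to\varphi_\theta(x,y_0)$.*

Stop both processes when $X^kY\ge R$ or $Y\le\delta$. By Lemma 7, the diffusion is bounded up to this time, and its bound is tight uniformly in $\delta$. For $R$ and $\delta$ outside a countable set, first passage times are a.s. continuous functionals, so the exit times and positions converge jointly.

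At the exit $X^kY\geq R$, Lemma 8 shows that both $f_K$ and $\varphi_\theta$ equal $1+O(R^{-1/6})$. The exit $Y\le\delta$ contributes an amount that vanishes as $\delta\to0$. For $f_K$ this follows from (21). For $\varphi_\theta$ it follows from Lemma 7, because a path reaching $X^kY=R$ has a positive minimum of $Y$ until then, and absorbed paths do not explode. Let $K\to\infty$, then $\delta\to0$, then $R\to\infty$.

Since this convergence holds along every approximating sequence, $\varphi_\theta$ is continuous on $\{y_0>0\}$, and the convergence is locally uniform. By (21), $\varphi_\theta(x,y_0)\le Cy_0$ locally in $x$. Finally $\varphi_\theta>0$ for $y_0>0$: by Girsanov's theorem the diffusion reaches $X^kY\ge R$ with positive probability, and then Lemma 8 applies.

**Step 2.** *The function $\varphi_\theta(x,y_0)/y_0$ extends continuously to $y_0=0$, with positive values.*

Let $\tau$ be the minimum of $1$ and the exit time from $\{X^2+Y<R^2\}$, with $R$ large. Change measure by the bounded martingale $y_0^{-1}Y\exp(-\lambda_*\int X^k)$, stopped at $\tau$. This adds $\sigma^2$ to the drift of $Y$. Under the new measure we can realise $Y$ as $|\mathbf Y|^2$, where $\mathbf Y\in\mathbb R^4$ and
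$$dX=g_*X^{k-1}|\mathbf Y|^2dt+\sqrt{D_*}\,dB_1,\qquad d\mathbf Y=\tfrac12\lambda_*X^k\,\mathbf Y\,dt+\tfrac\sigma2\,d\mathbf B .$$
Since $\varphi_\theta(\cdot,0)=0$, the Markov property gives
$$\frac{\varphi_\theta(x,y_0)}{y_0}=\mathbb E^{\uparrow}_{x,y_0}\Big[e^{\int_0^\tau(\lambda_*X^k-\theta)\,dt}\ \frac{\varphi_\theta(X_\tau,Y_\tau)}{Y_\tau}\Big]. \tag{22}$$
The new system has smooth drift and nondegenerate additive noise. Its paths, and almost surely its exit time from the ball, are continuous in the initial point, including at $\mathbf Y(0)=0$. By Girsanov's theorem, $\mathbf Y$ does not visit $0$ at positive times. By Step 1, the integrand in (22) is bounded, continuous and positive.

Dominated convergence proves the claim. Applied to (22) at $y_0=0$, it also gives $\Phi_\theta\to\Phi_0$ as $\theta\to0$, and $\Phi_\theta\to0$ as $\theta\to\infty$.

**Step 3.** With a single mutant, $X_K(0)\to x$ and $Y_K(0)\sim\varepsilon^k(1\pm\chi(m_c))/\zeta$. Apply the Markov property at the time $\tau$ of Lemma 9. On $\mathcal A\cap\{Y_K(\tau)\ge\delta\}$, Steps 1 and 2 show that the value of $f_K$ at that time is $\delta(\Phi_\theta(x)+o_\delta(1))+o(1)$, where $o_\delta(1)\to0$ as $\delta\to0$. On the rest of $\mathcal A$, the mutant is extinct. Letting $K\to\infty$ and then $\delta\to0$ gives
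$$f_K/Y_K(0)\to\Phi_\theta(x).$$
The case $\theta=0$ is the asymptotic fixation probability. The continuity theorem for Laplace transforms gives the conditional limit law. ∎

## 7. The subcritical case: proof of Theorem 3

By symmetry let $0\le m_0<m_c$. Fix $m_1\in(m_0,1)$, and let $\eta_K=|z(0)-\zeta|+K^{-1/8}$. Let $\tau$ be the exit time from
$$0<y\le K^{-1/3},\qquad |m|<m_1,\qquad |z-\zeta|\le\eta_K,\qquad t<K .$$
By Lemma 1, an exit through $z$ has probability at most $e^{-K^{2/3}}$.

Put $U=K(y+\chi(m)u)$. Before $\tau$, it has bounded jumps, and
$$U\ge1/C,\qquad \mathcal LU=U(\lambda(m)+o(1)),\qquad \Gamma(U)\asymp U .$$
For a smooth function $S$ and $0<|\theta|\le1$, consider
$$f=U\exp\big(\theta U+\sqrt K\,S(m)\big).$$

A jump of $U$ by $j$ changes $Ue^{\theta U}$ by
$$e^{\theta U}\big[j(1+\theta U)+U(e^{\theta j}-1-\theta j)+O(|\theta|j^2)\big].$$
By (6), the relative drift of $e^{\sqrt KS(m)}$ is $\frac12DS'^2+O(U/\sqrt K)+o(1)$. Only births and deaths of $p$-individuals move both factors, so the relative cross term is $O(K\cdot y\cdot K^{-1/2})=O(U/\sqrt K)$. Altogether, uniformly before $\tau$,
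$$\frac{\mathcal Lf}f=\lambda(m)+\tfrac12D(m)S'(m)^2+O(|\theta|)+U\big(\theta\lambda(m)+a\theta^2+o(1)\big). \tag{23}$$
Here $a$ depends on the state and lies in $[1/C,C]$. These bounds and the constant in $O(|\theta|)$ do not depend on $S$, $\theta$ or $m_1$.

**Upper bound.** Take $m_1<m_c$ and $\eta\in(0,1)$. Take either $S=0$ or $S'=\pm(1-\eta)\sqrt{2|\lambda|/D}$. Since $\lambda$ is bounded away from $0$ on $[-m_1,m_1]$, (23) gives $\mathcal Lf\le-f/C$ for small $\theta>0$. So $e^{t/C}f$, stopped at $\tau$, is a supermartingale.

With $S=0$, this shows that the exits $y>K^{-1/3}$ and $t=K$ have total probability at most $Ce^{-K^{2/3}/C}$. With the other two choices, it shows that an exit at $m=\pm m_1$ with the mutant alive has probability at most
$$\exp\Big(-\sqrt K\Big[(1-\eta)\int_{m_0}^{m_1}\sqrt{2|\lambda|/D}\;dm+o(1)\Big]\Big).$$
Fixation requires the mutant to be alive at $\tau$. Let $\eta\downarrow0$ and $m_1\uparrow m_c$, and note that $2|\lambda|/D=\zeta|\lambda|/(1-m^2)$.

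**Lower bound.** Fix $\eta>0$. Choose $\theta<0$ so close to $0$ that the term $O(|\theta|)$ in (23) is at most $\eta/2$ in absolute value. Next choose $m_1>m_c$ so close to $m_c$ that $\lambda(m_1)\le\eta$ and $\theta\lambda+a\theta^2$ is bounded below by a positive constant on $[-m_1,m_1]$. Take
$$S'=\sqrt{2(2\eta-\lambda)/D}.$$
Then $\mathcal Lf\ge\eta f$ for large $K$, so
$$C^{-1}e^{\sqrt KS(m_K)}\le f(0)\le\mathbb E\big[e^{-\eta\tau}f(\tau)\big].$$

The factor $Ue^{\theta U}$ is now bounded. Extinction of the mutant contributes nothing to the expectation. The exits through $y>K^{-1/3}$, through $z$, and at $t=K$ contribute at most $\exp(C\sqrt K-K^{2/3}/C)$. The exit at $-m_1$ contributes $O(e^{\sqrt KS(-m_1)})$. All of these are $o(f(0))$.

Hence, with probability at least $C^{-1}e^{-\sqrt K(S(m_1)-S(m_K))}$, the process reaches a state with
$$m=m_1+o(1),\qquad N_P\ge1,\qquad y=o(1),\qquad z=\zeta+o(1).$$
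From there the fixation probability is bounded below, by Corollary 5. As $\eta\downarrow0$, the difference $S(m_1)-S(m_0)$ tends to the integral in Theorem 3. ∎
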